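# A short proof of global continuation for annular water waves with constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao and Wang proved that every branch of steady waves on an annular layer with constant vorticity continues globally. Along the branch the profiles are monotone, gravity, height and speed stay bounded, and the least azimuthal relative speed tends to zero. We give a short proof of the full theorem. Its main step is one application of Hopf's lemma to a quotient of two harmonic functions. We also remove the depth restriction from their criterion for crest stagnation, and give short proofs of their tidal fold and splitting results.

## 1. The theorem and what is new

### The problem

A fluid surrounds the unit disc under inward gravity $\alpha$. Let $x$ be the polar angle in the frame of the wave, $R$ the radius, and $y=\log R$. Fix a depth $\gamma>0$, a relative vorticity $2\kappa$, a flux $p_0\ne0$ and an integer $k\ge1$. Put $S=e^\gamma$ and $\omega=2\kappa/p_0$.

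The unforced problem of [MW] asks for a $2\pi$-periodic domain $D=\{0<y<\eta(x)\}$, with surface $\Gamma=\{y=\eta(x)\}$, and a periodic function $\psi$ with $\psi_y<0$ on $\overline D$, such that
$$
\Delta\psi=-\omega e^{2y},\qquad \psi|_{y=0}=1,\qquad \psi|_\Gamma=0,\qquad |\nabla\psi|^2=G_\alpha(y)\ \text{ on }\Gamma. \tag{1}
$$
The *laminar flow of depth $h$* is the $x$-independent solution of the first three equations with $\eta=h$. At its surface, $-\psi_y$ and the angular velocity are
$$
U(h)=\frac1h\Big(1+\omega\int_0^h ye^{2y}\,dy\Big),\qquad w(h)=p_0e^{-2h}U(h).
$$
With $w_0=w(\gamma)$, the Bernoulli function in (1) is
$$
G_\alpha(y)=p_0^{-2}R^2B_\alpha(R),\qquad B_\alpha(R)=S^2w_0^2+(S-R)(2\alpha-S-R).
$$

We assume that the data are *admissible*: the laminar flow of depth $\gamma$ has $\psi_y<0$ on $[0,\gamma]$. It then solves (1) for every $\alpha$. Changing the signs of both $p_0$ and $\kappa$ leaves (1) unchanged, so we take $p_0>0$. Then $w_0>0$, and the sign conditions on $\kappa/w$ in [MW] become sign conditions on $\kappa$.

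Define
$$
\alpha_j(h)=e^h\big[1-2\kappa w(h)+(1+j\coth jh)\,w(h)^2\big],\qquad \alpha_j=\alpha_j(\gamma),
$$
where $j\coth jh$ means $1/h$ if $j=0$. The numbers $\alpha_j$ increase strictly with $j$. Also put
$$
g_\alpha(h)=p_0^2e^{-2h}\big(U(h)^2-G_\alpha(h)\big).
$$
From $w'=2\kappa-(2+1/h)w$ we get
$$
g_\alpha'(h)=2e^h\big(\alpha-\alpha_0(h)\big),\qquad g_\alpha(\gamma)=0,\qquad g_\alpha(0+)=+\infty. \tag{2}
$$
Let $h_1(\alpha)$ be the least positive zero of $g_\alpha$, and let $\alpha_-=\min_{0<h\le\gamma}\alpha_0(h)$. If $\kappa<0$, let $h_c$ be the unique zero of $U$.

A wave is described by its height function $H$ on $\Omega=(\mathbb R/2\pi\mathbb Z)\times[-1,0]$, defined by $\psi(q,H(q,p))=-p$. Let $H_0$ correspond to the laminar flow of depth $\gamma$. We write
$$
(v,u)=-\nabla\psi=\frac{(-H_q,\,1)}{H_p},\qquad Q=|\nabla\psi|,\qquad h_-=\min\eta,\qquad h_+=\max\eta .
$$
The physical relative speed is $p_0Q/R$, and its azimuthal component is $p_0u/R$.

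Fix $\beta\in(0,1)$. Let $X$ consist of the functions in $C^{3,\beta}(\Omega)$ that are even and $2\pi/k$-periodic in $q$ and vanish on $p=-1$. Let $\mathcal V=\{(\alpha,H)\in\mathbb R\times X:H_p>0\}$.

For $H\in X$, the derivative $H_q$ vanishes when $p=-1$ and when $\sin kq=0$. By Taylor's formula in each variable,
$$
Z[H]=\frac{-H_q}{(1+p)\sin kq}
$$
defines a bounded linear map $X\to C(\Omega)$. Call $H$ *monotone* if $Z[H]>0$ on $\Omega$. This is an open condition. It is exactly the nodal condition (N1)–(N4) of [MW]:

- $H_q<0$ on $(0,\pi/k)\times(-1,0]$;
- $H_{qp}<0$ on $(0,\pi/k)\times\{-1\}$;
- $H_{qq}(0,p)<0<H_{qq}(\pi/k,p)$ for $p>-1$;
- $H_{qqp}(0,-1)<0<H_{qqp}(\pi/k,-1)$.

**Theorem A** (Mao–Wang [MW, Theorem 6.11], which contains their Theorem 4.19). *For all admissible data and every $k\ge1$ there is a continuous curve $K(s)=(\alpha(s),H(s))\in\mathcal V$, $s\in\mathbb R$, of solutions of (1) with the following properties.*

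1. *Near $s=0$, $K$ is the local branch bifurcating from $(\alpha_k,H_0)$. It has a real-analytic reparametrisation near every point, and it is invariant under translation by $\pi/k$.*
2. *$H(s)$ is monotone for every $s>0$.*
3. *For $s>0$ we have $\alpha_-<\alpha\le A_*$ and $h_1(\alpha)<h_-<\gamma<h_+$, where $A_*$ depends only on the data and $k$. The height $h_+$ and the relative velocity are uniformly bounded. Moreover:*
   - *if $|\kappa|\le1$ or $\kappa\le0$, then $\alpha>\alpha_0>0$;*
   - *if $|\kappa|\le1$, then $g_\alpha$ has exactly three zeros $h_1<\gamma<h_3$, and $h_+<h_3$;*
   - *if $\kappa<0$, then $h_+<h_c$.*
4. *$\max H_p(s)\to\infty$ as $s\to\infty$. Thus the least azimuthal relative speed tends to zero.*
5. *$K$ is not a closed loop.*

### Previous results

The model with $\kappa=0$ is due to Li and Wang, who obtained a global continuum subject to several alternatives (see the accounts in [MW, W]). For $\kappa=0$, $k=1$, $\gamma<1$ and restricted flux, Wang [W] proved monotonicity, a bound on $\alpha$, and the existence of an extreme wave.

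The only proof of Theorem A that I know is in Sections 4 and 6 of [MW]. Both [MW] and [W] prove monotonicity with Serrin's corner lemma, as Constantin and Strauss [CS1] did for a flat bed. Both use a conserved flow force to bound $\alpha$.

### What is new

The proof below replaces the main steps of [MW] as follows.

| Step | Proof in [MW] | Proof here |
|---|---|---|
| Monotonicity persists | Separate arguments on the sides; Serrin's lemma at four corners | One Hopf lemma for a quotient (Lemma 2) |
| A laminar limit has $\alpha=\alpha_k$ | Compactness of normalised derivatives; spectral analysis | The same lemma |
| Upper bound for $\alpha$ | Flow force; a Robin inequality with curvature; cases by trough depth and sign of vorticity | The same lemma and Green's formula |
| Crest and trough bounds | Two-dimensional comparison, with cases by vorticity | Integration along two vertical lines |
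| Regularity and compactness | A $\bar\partial$-equation; Cauchy transforms; a separate properness lemma | Linear estimates for $H_q$ |

I keep three ingredients from [MW] and prove them again: the invariant $h_-<\gamma<h_+$, which also appears in [W], the convexity of $\alpha_0(h)$, and the standard argument that an analytic curve cannot retrace itself. No result of [MW] or [W] is assumed.

I take Theorem A as the main theorem of [MW]. Its proof is complete at the end of Section 6. Section 7 proves crest stagnation at every depth, where [MW] needs $\gamma\le1.315$, or $\gamma\le1.4$ with further flux restrictions. Section 8 treats the tidal bifurcations. I do not treat the remaining results of [MW], such as the sign of the Stokes coefficient, the curvature and slope bounds, and the limiting corner.

## 2. Standard tools

We use the strong maximum principle, Hopf's lemma, classical Schauder theory, and the following general results.

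**Linear estimates** ([GT, Chapters 6 and 8], [L, Chapter 5]). Let $A$ be a symmetric matrix field with $M^{-1}I\le A\le MI$. Let $\theta\in C^2(\Omega)$ satisfy $|\theta|\le M$ and
$$
\operatorname{div}(A\nabla\theta)=f_1,\qquad (A\nabla\theta)_2=f_2\ \text{ on }p=0,\qquad \theta=0\ \text{ on }p=-1.
$$

- (E1, De Giorgi–Nash.) Bounds for $f_1,f_2$ in $L^\infty$ bound $\theta$ in $C^\delta(\Omega)$, for some $\delta=\delta(M)\in(0,1)$.
- (E2, Schauder.) For $j\ge0$, bounds for $A,f_1,f_2$ in $C^{j,\delta}$ give $\theta\in C^{j+1,\delta}(\Omega)$, with a bound.

We also use the following Dirichlet estimate [GT, Theorem 8.33].

- (E3.) On a $C^{1,\delta}$ domain, bounds for $\psi$ and $\Delta\psi$ in $L^\infty$, and for the boundary values in $C^{1,\delta}$, bound $\psi$ in $C^{1,\delta}$.

**Analytic continuation** (Dancer; Buffoni–Toland [BT, Theorem 9.1.1]; in the form of [CSV, Theorem 6 and Remarks 7–8], as also used in [MW]). Let $F:\mathcal V\to Y$ be real-analytic, where $X,Y$ are Banach spaces and $\mathcal V\subset\mathbb R\times X$ is open. Assume that:

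- $F(\alpha,H_0)=0$ for all $\alpha$, and $D_HF$ is Fredholm of index zero at every zero of $F$;
- $D_HF(\alpha_*,H_0)$ has kernel $\mathbb Re$, and $\partial_\alpha D_HF(\alpha_*,H_0)e$ is not in its range;
- $\mathcal V$ is a union of closed bounded sets $\mathcal V_j$, each meeting $F^{-1}(0)$ in a compact set.

Then there is a continuous curve of zeros $K(s)=(\alpha(s),H(s))$, $s\in\mathbb R$, such that:

- (a) $K(0)=(\alpha_*,H_0)$ and $H(s)=H_0+se+o(s)$. The zeros near $K(0)$ with $H\ne H_0$ are exactly the points $K(s)$ with $s\ne0$ small.
- (b) Near every $s$, $K$ has an injective real-analytic reparametrisation.
- (c) Either $K$ is periodic, or for each $j$ we have $K(s)\notin\mathcal V_j$ for all large $|s|$.

The curve is unique up to increasing reparametrisation.

## 3. Existence of the curve

We use the divergence form of the height equation, as in [CS2]. The function $L(\xi)=(1+\xi_1^2)/(2\xi_2)$ has positive definite Hessian for $\xi_2>0$, and $DL(\nabla H)=(-v,-Q^2/2)$. Since $\partial_q=\partial_x-(v/u)\partial_y$ and $\partial_p=u^{-1}\partial_y$, we have $\operatorname{div}DL(\nabla H)=\Delta\psi$. So (1) is the equation
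$$
F(\alpha,H):=\Big(\operatorname{div}DL(\nabla H)+\omega e^{2H},\ \big[L_{\xi_2}(\nabla H)+\tfrac12G_\alpha(H)\big]_{p=0}\Big)=0.
$$
The map $F$ is analytic from $\mathcal V$ to the even, $2\pi/k$-periodic functions in $C^{1,\beta}\times C^{2,\beta}$. With $A=D^2L(\nabla H)$,
$$
D_HF\,\theta=\Big(\operatorname{div}(A\nabla\theta)+2\omega e^{2H}\theta,\ \big[(A\nabla\theta)_2+\tfrac12G_\alpha'(H)\theta\big]_{p=0}\Big). \tag{3}
$$
Without its zeroth-order terms this operator is invertible, by the Lax–Milgram theorem and Schauder theory. Those terms are compact, so $D_HF$ is Fredholm of index zero.

**Lemma 1.** *Solutions are smooth. If $|\alpha|\le M$, $|\nabla H|\le M$ and $H_p\ge1/M$, then $\|H\|_{C^j}\le C(j,M)$ for every $j$.*

*Proof.* Differentiating $F=0$ in $q$ gives $D_HF\,H_q=0$. By (3) and (E1), $H_q$ is bounded in $C^\delta$. So $\eta$ is bounded in $C^{1,\delta}$, and also $\eta\ge1/M$. By (E3), $\psi$ is bounded in $C^{1,\delta}$, and hence so is $H$.

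Suppose $H$ is bounded in $C^{j+1,\delta}$. Then (E2) bounds $H_q$ in $C^{j+1,\delta}$. Solving the interior equation for $H_{pp}$ bounds $H$ in $C^{j+2,\delta}$. The lemma follows by induction. ∎

In particular, the solutions in $\mathcal V_j=\{|\alpha|\le j,\ \|H\|_X\le j,\ H_p\ge1/j\}$ form a compact set.

For any solution, define on $\Gamma$
$$
b=-\tfrac12G_\alpha'(y)+\omega e^{2y}u=p_0^{-2}R^3(\alpha-R)-Q^2+\omega R^2u. \tag{4}
$$
At $H_0$ we have $u=Q=S^2w_0/p_0$ on $\Gamma$, so
$$
b-u^2j\coth j\gamma=p_0^{-2}S^3(\alpha-\alpha_j). \tag{5}
$$
A variation $\theta$ of $H_0$ corresponds to the variation $\phi=u\theta$ of $\psi$, and
$$
D_HF(\alpha,H_0)\theta=\big(\Delta\phi,\ [u\phi_y-b\theta]_{y=\gamma}\big).
$$
If $\Delta\phi=0$, the $j$th Fourier mode of $\phi$ is a multiple of $\cos jx\sinh jy$, or of $y$ when $j=0$. Let $e_j$ be the corresponding $\theta$, normalised by $e_j(q,0)=\cos jq$. By (5),
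$$
D_HF(\alpha,H_0)e_j=\big(0,\ -p_0^{-2}S^3(\alpha-\alpha_j)\cos jq\big). \tag{6}
$$
So at $\alpha_k$ the kernel is $\mathbb Re_k$. Also $(0,\cos kq)$ is not in the range, because the $k$th mode of a preimage would be a multiple of $e_k$.

The continuation theorem now gives a curve $K$ through $(\alpha_k,H_0)$. The translate of $K(-s)$ by $\pi/k$ also satisfies (a)–(c), so by uniqueness it is the same curve. This proves part 1 of Theorem A.

## 4. The quotient lemma

For every vorticity, $v=-\psi_x$ is harmonic. We divide it by the harmonic function $\sin kx\sinh ky$:
$$
z=\frac{v}{\sin kx\,\sinh ky}=Z[H]\cdot\frac{1+p}{H_p\sinh kH}.
$$
The last factor is smooth and positive. So $z$ is smooth on $\overline D$, and $H$ is monotone exactly when $z>0$ on $\overline D$. On $\Gamma$ put
$$
\Lambda=b-k(u^2-v^2)\coth ky-2kuz\cos kx\sinh ky. \tag{7}
$$

**Lemma 2.** *Suppose a solution has $z\ge0$ and $z\not\equiv0$. Then $z>0$ on $\overline D$. Its minimum and maximum are attained at points $P_-,P_+\in\Gamma$, and*
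$$
\Lambda(P_-)\le0\le\Lambda(P_+).
$$

*Proof.* On $\Gamma$ the vector $(v,u)$ is an outer normal and $(u,-v)$ is a tangent. Differentiate $u^2+v^2=G_\alpha(y)$ along this tangent, and substitute $u_x=v_y$ and $u_y=\omega e^{2y}-v_x$. This gives
$$
d\cdot\nabla v=bv,\qquad d=(2uv,\ u^2-v^2). \tag{8}
$$
The vector $d$ points outward, since $d\cdot(v,u)=uQ^2>0$. In terms of $z$, (8) reads
$$
d\cdot\nabla z=\Lambda z\quad\text{on }\Gamma. \tag{9}
$$
By continuity this also holds at crests and troughs.

Inside $D$, the equation $\Delta v=0$ becomes
$$
z_{xx}+2k\cot(kx)\,z_x+z_{yy}+2k\coth(ky)\,z_y=0.
$$
This is Laplace's equation on $\mathbb S^3\times\mathbb H^3$, the product of the sphere of curvature $k^2$ and the hyperbolic space of curvature $-k^2$. Here $x\in[0,\pi/k]$ and $y\ge0$ are the distances from base points in the two factors.

Both $z$ and $\eta$ are even about $x=0$ and $x=\pi/k$. By Schwarz reflection of $v$, the function $z$ is also smooth and even across $y=0$. Therefore $\{y<\eta(x)\}$ is a smooth bounded domain in $\mathbb S^3\times\mathbb H^3$, and $z$ is harmonic in it and $C^2$ on its closure. The bed and the two symmetry lines now lie in the interior. The only boundary is $y=\eta(x)$.

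Hence the extrema of $z$ are attained on $\Gamma$. The tangential derivative vanishes there, so
$$
d\cdot\nabla z(P_-)\le0\le d\cdot\nabla z(P_+).
$$
If $z(P_-)=0$, then $z$ is not constant, and Hopf's lemma makes the first inequality strict. This contradicts (9). So $z>0$, and (9) gives the signs of $\Lambda$. ∎

Viewing an odd function divided by its variable as a radial function in three dimensions is a classical device; see [DKTV] for a recent use. Locating a parameter through the extrema of a quotient is the idea behind Barta's eigenvalue inequality.

## 5. Bounds

**Lemma 3.** *A monotone solution satisfies*
$$
u(0,h_+)<U(h_+),\qquad u(\pi/k,h_-)>U(h_-).
$$
*Moreover $U>0$ on $(0,h_+]$, and $g_\alpha(h_-)<0<g_\alpha(h_+)$.*

*Proof.* On the crest line $x=0$ we have $v_x=kz\sinh ky>0$ for $y>0$. Thus on this line
$$
u_y<\omega e^{2y}\quad(y>0),\qquad \int_0^{h_+}u\,dy=1. \tag{10}
$$
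Integrating by parts,
$$
h_+u(0,h_+)=1+\int_0^{h_+}yu_y\,dy<h_+U(h_+).
$$
On the trough line $v_x<0$, and the inequality is reversed.

The function $hU(h)$ is monotone, tends to $1$ at $0$, and is positive at $h_+$. So $U>0$ on $(0,h_+]$. We may therefore square both inequalities. Since $u^2=G_\alpha$ at the crest and the trough, this gives the signs of $g_\alpha$. ∎

Call a solution *good* if it is monotone and $h_-<\gamma<h_+$.

**Lemma 4.** *Every good solution satisfies all the bounds in part 3 of Theorem A.*

*Proof.* Constants $C$ depend only on the data and $k$.

*Step 1: the upper bound for $\alpha$.* We may assume that $\alpha$ is large. Then $B_\alpha(S+1)<0$. Since $B_\alpha>0$ on $\Gamma$ and $\Gamma$ meets $R=S$, the fluid lies in $R<S+1$. Green's formula for $y$ and $\psi$, over $0\le x\le2\pi$, gives
$$
\int_\Gamma yQ\,d\ell=2\pi+\omega\iint_D ye^{2y}\,dx\,dy\le C. \tag{11}
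$$

For $\alpha\ge2S$ and $0\le y\le\gamma$ we have $G_\alpha(y)\ge p_0^{-2}\alpha(\gamma-y)$. Put $m=\gamma-h_-\in(0,\gamma)$. The surface crosses the band $m/4\le\gamma-y\le m/2$, in which $y\ge\gamma/2$. So (11) gives $\alpha^{1/2}m^{3/2}\le C$, that is, $m\le C\alpha^{-1/3}$. On $\Gamma$ we also have $B_\alpha\le S^2w_0^2+2\alpha Sm$. Hence, for large $\alpha$,
$$
\gamma/2\le y\le\log(S+1),\qquad Q\le C\alpha^{1/3}\qquad\text{on }\Gamma.
$$

Next, $\min z\le C$, because
$$
\frac2k\sinh(kh_-)\,\min z\le\int_0^{\pi/k}v(x,h_-)\,dx=\psi(0,h_-)\le1 .
$$
By (4) and (7), the inequality $\Lambda(P_-)\le0$ now gives, at $P_-$,
$$
p_0^{-2}R^3(\alpha-R)\le C(Q^2+Q)\le C\alpha^{2/3}.
$$
Since $1<R<S+1$, this bounds $\alpha$.

*Step 2: comparison with laminar flows.* Lemma 3 and (2) give $h_1(\alpha)<h_-$. Lemma 3 also gives $h_+<h_c$ if $\kappa<0$. By the mean value theorem, $g_\alpha'>0$ at some $\xi_-\in(h_-,\gamma)$ and at some $\xi_+\in(\gamma,h_+)$. By (2), this says
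$$
\alpha>\alpha_0(\xi_-),\qquad \alpha>\alpha_0(\xi_+). \tag{12}
$$
In particular $\alpha>\alpha_-$.

With $t=1/h$ and $w=w(h)$, differentiation gives
$$
\begin{aligned}
e^{-h}\alpha_0(h)&=1-\kappa^2+(w-\kappa)^2+tw^2,\\
e^{-h}\alpha_0'(h)&=1-4\kappa^2+6(1+t)\kappa w-(3+5t+3t^2)w^2,\\
e^{-h}\alpha_0''(h)&=1+(8+12t)\kappa^2-2(9+16t+12t^2)\kappa w+(9+21t+24t^2+12t^3)w^2 .
\end{aligned}
$$
If $\kappa\le0$, the last line is positive on $(0,h_+]$, because $w>0$ there. If $|\kappa|\le1$, replace its leading $1$ by $\kappa^2$. The resulting quadratic form in $(\kappa,w)$ has determinant $t(9-4t+12t^2)>0$, so $\alpha_0''>0$ for all $h>0$. In both cases convexity and (12) give $\alpha>\alpha_0$, and the first line shows that $\alpha_0>0$.

Let $|\kappa|\le1$. By (2), strict convexity and Rolle's theorem, $g_\alpha$ has at most three zeros. As $h\to\infty$ we have $w\to\kappa$, so $\alpha_0(h)\to\infty$ and $g_\alpha(h)\to-\infty$. Thus $g_\alpha$ has the signs $+,-,+,-$ at $0+,h_-,h_+,\infty$. It has exactly three zeros, and $h_+<h_3$.

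*Step 3: height and speed.* By (10), $u=1/h_+$ somewhere on the crest line. Integrate $(u^2)_y\le2|\omega|e^{2h_+}u$ from that point to the crest. This gives $G_\alpha(h_+)\le h_+^{-2}+2|\omega|e^{2h_+}$, and hence
$$
B_\alpha(e^{h_+})\le p_0^2\big(\gamma^{-2}+2|\omega|\big).
$$
By Steps 1 and 2, $B_\alpha$ is a monic quadratic with bounded coefficients. So $h_+\le C$, and then $Q\le C$ on $\Gamma$.

The functions $v$ and $u-\frac12\omega e^{2y}$ are harmonic. On the bed the first vanishes, and the second has $y$-derivative $-v_x=0$. By the maximum principle both are bounded by their values on $\Gamma$. So $Q\le C$ in $D$. ∎

## 6. Proof of Theorem A

Since $Z[e_k]>0$ and $e_k(q,0)=\cos kq$, property (a) shows that $K(s)$ is good for small $s>0$. It also shows that $Z[H(s)]<0$ for small $s<0$.

Goodness is an open condition. Suppose that it first fails at $s_*>0$. The solution $K(s_*)$ has $z\ge0$ and $h_-\le\gamma\le h_+$. If $z\not\equiv0$, it is monotone by Lemma 2. Lemma 3 then gives $h_\pm\ne\gamma$, so it is good, which is a contradiction. Hence $z\equiv0$ and $H(s_*)=H_0$.

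As $s\uparrow s_*$, the functions $z$ and $v$ tend uniformly to zero. By (5) and (7), $\Lambda$ tends uniformly to the constant $p_0^{-2}S^3(\alpha(s_*)-\alpha_k)$. The two inequalities of Lemma 2 force this constant to vanish. Thus $K(s_*)=K(0)$.

This return is excluded in the usual way (compare [BT, §9.2] and [MW, Lemma 4.9]). By analyticity, $H(s)\ne H_0$ for $s\ne s_*$ near $s_*$. By (a) and (b), the curve therefore runs injectively along the local branch near $s_*$. It arrives on the positive half, since $Z<0$ on the other half. So $s\mapsto K(s_*-s)$ satisfies (a)–(c) after an increasing reparametrisation. By uniqueness, $K=K\circ\sigma$ for a decreasing homeomorphism $\sigma$ of $\mathbb R$. Then $K$ is not injective near the fixed point of $\sigma$, contrary to (b).

Hence $K(s)$ is good for every $s>0$. This proves part 2, and Lemma 4 gives part 3. A periodic curve would be good for negative $s$ as well, which proves part 5.

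Finally, suppose that $\max H_p$ is bounded along a sequence $s_n\to\infty$. Since $Q\le C$, we have $H_p=1/u\ge1/C$ and $|H_q|=|v|H_p\le CH_p$. By Lemma 1, all the $K(s_n)$ lie in one set $\mathcal V_j$. This contradicts (c) and proves part 4. ∎

## 7. Crest stagnation at every depth

The next theorem has the same lower bound on the flux as [MW, Theorem 5.5], and no condition on the depth. The use of a log-concave Bernoulli function goes back to Spielvogel and Vărvărucă [V]. Here that function need not be decreasing, so no estimate of the trough level is needed.

**Theorem B.** *Let $\kappa=0$, $\gamma>0$ and $w_0\ge\gamma/(1+\gamma)$. For every $s>0$, the minimum of $u$ over $\overline D$ is attained exactly at the crests. As $s\to\infty$, the crest speed tends to zero and $R_-(\alpha)-e^{h_+}\to0$, where $R_-(\alpha)$ is the smaller root of $B_\alpha$.*

*Proof.* By Theorem A,
$$
\alpha-S>Sw_0^2(1+1/\gamma)\ge Sw_0.
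$$
So $B_\alpha(R)=(R_--R)(R_+-R)$ with $S<R_-<R_+$. The surface meets $R=S$, so it lies in $R<R_-$. In this region $\log G_\alpha$ is concave in $y$, because each $\log(R_\pm-e^y)$ is concave.

Lemma 3 gives $u(0,h_+)<1/h_+<1/h_-<u(\pi/k,h_-)$. So the harmonic function $u$ is not constant. Since $u_y=0$ on the bed, any minimum point $P$ lies on $\Gamma$, and it is not a trough. By Hopf's lemma, $\nabla u=\lambda(v,u)$ at $P$ for some $\lambda<0$. The Cauchy–Riemann equations give $\nabla v=\lambda(-u,v)$ at $P$. Hence $\nabla\log Q=(0,\lambda)$ there.

Suppose that $P$ is not a crest. Then $v(P)\ne0$, and (8) gives $\lambda=G_\alpha'/(2G_\alpha)$ at $P$. On $\Gamma$, the harmonic function $\log Q-\lambda y$ equals $\frac12\log G_\alpha(y)-\lambda y$. By concavity, this is largest at $P$. On the bed its $y$-derivative is $-\lambda>0$. So it is not constant, and its maximum over $\overline D$ is attained at $P$. But its gradient vanishes at $P$, which contradicts Hopf's lemma.

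Part 4 of Theorem A now gives $G_\alpha(h_+)=(\min u)^2\to0$. The last assertion follows from $(R_--e^{h_+})^2\le B_\alpha(e^{h_+})$. ∎

## 8. The tidal bifurcations

A forcing $T(q)$ adds $p_0^{-2}e^{4H}T$ to the second component of $F$. The tide of [MW] is $T=\varepsilon(\frac14+\frac34\cos2q)$. In this section we allow all $2\pi$-periodic functions, with no parity condition. Formula (6) also holds for the sine modes.

Write the unforced branch at $\alpha_2$ as $\alpha=\alpha_2+ca^2+O(a^4)$, where $a$ is the $\cos2q$ coefficient of $\eta$. Put
$$
\mu=\frac{3S}4,\qquad \delta_2=\frac S2+\frac{S\,\alpha_2'(\gamma)}{4(\alpha_2-\alpha_0)} .
$$

**Theorem C** (Mao–Wang [MW, Section 7]).

1. *Let $c\ne0$. In a fixed neighbourhood of $(\alpha_2,H_0)$, and for small $\varepsilon>0$, all solutions are even and $\pi$-periodic. They form two analytic curves. One is a graph over $\alpha$. The other has exactly one fold, which is nondegenerate and lies at*
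$$
a_f=\Big(\frac{\mu\varepsilon}{2c}\Big)^{1/3}+O(\varepsilon),\qquad
\alpha_f=\alpha_2+3c^{1/3}\Big(\frac{\mu\varepsilon}2\Big)^{2/3}+\delta_2\varepsilon+O(\varepsilon^{4/3}).
$$
*There are three waves if $c(\alpha-\alpha_f)>0$, and one if $c(\alpha-\alpha_f)<0$.*

2. *Let $n$ be odd and $\varepsilon$ small. Near $(\alpha_n,H_0)$, the solutions invariant under $q\mapsto-q$ form a $\pi$-periodic branch and a pitchfork. So do those invariant under $q\mapsto\pi-q$. The two critical values of $\alpha$ differ by $O(\varepsilon^n)$.*

*Proof.* We prescribe the resonant mode of the surface and solve for the forcing. Let $E=\operatorname{span}(\cos nq,\sin nq)$, and let $\Pi H$ be the Fourier projection of $H(\cdot,0)$ onto $E$. Given $(\alpha,T,m)$ near $(\alpha_n,0,0)$ with $m\in E$, we seek $H$ and $f\in E$ such that $\Pi H=m$ and $H$ solves the problem with forcing $T+f$.

At $(H,f)=(H_0,0)$ the derivative of this system has index zero, and it is injective by (6). So there is a unique nearby solution $(H,f)$. It depends analytically on $(\alpha,T,m)$, and by uniqueness it commutes with rotations and reflections. For $T=0$, (6) gives
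$$
f=S^{-1}(\alpha-\alpha_n)m+O(|m|^2). \tag{13}
$$

*Part 1.* Take $n=2$ and the constant forcing $T=\varepsilon/4$. Then $H$ and $f$ inherit every symmetry of $m$. In particular $f$ is a multiple of $m$. The tidal problem is $f=\frac34\varepsilon\cos2q$. This forces $m=a\cos2q$ with $a\ne0$, so $H$ is even and $\pi$-periodic.

A quarter-turn changes the signs of $m$ and $f$. Hence $f=a\,\Phi(a^2,\alpha,\varepsilon)\cos2q$ with $\Phi$ analytic. By (13), the equation $\Phi(\sigma,\alpha,\varepsilon)=\frac34t$ has an analytic solution
$$
\alpha=\mathcal A(\sigma,t,\varepsilon)=\alpha_2+c\sigma+\mu t+\delta_2\varepsilon+O(\sigma^2+t^2+\varepsilon^2). \tag{14}
$$
To check the coefficient $\delta_2$, note that $\mathcal A(0,0,\varepsilon)$ is the critical value of the laminar flow with forcing $\varepsilon/4$. Its depth solves $g_\alpha(h)=\frac12\varepsilon e^{2h}$. The computation (5) gives $\alpha=\alpha_2(h)+\frac12\varepsilon e^h$. Differentiating these two equations at $\varepsilon=0$ and using (2) gives $\delta_2$.

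The nearby waves are therefore exactly the points of the graph
$$
\alpha=N(a):=\mathcal A(a^2,\varepsilon/a,\varepsilon).
$$
We may assume $c>0$; otherwise reverse the signs of $a$ and $\alpha-\alpha_2$. Fix a small $\rho$, take $\varepsilon\ll\rho^3$, and work in the region $|a|<\rho$, $|\alpha-\alpha_2|<c\rho^2/2$. Solutions there have $\varepsilon/a=\frac43\Phi=O(\rho^2)$, so they lie in $\varepsilon/\rho\le|a|\le\rho$. On these two intervals,
$$
N'=2a\mathcal A_\sigma-\varepsilon a^{-2}\mathcal A_t,\qquad
N''=\big(2c+O(\rho)\big)+\big(2\mu+O(\rho)\big)\varepsilon a^{-3}.
$$

On the negative interval $N'<0$, and $N-\alpha_2$ falls from about $c\rho^2$ to about $-\mu\rho$. This is the graph over $\alpha$.

On the positive interval $N''>0$. The end values of $N-\alpha_2$ are about $\mu\rho$ and $c\rho^2$, while $N(\varepsilon^{1/3})-\alpha_2=O(\varepsilon^{2/3})$. So $N$ has exactly one critical point, a nondegenerate minimum. This gives the fold and the count.

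At the fold, $N'=0$ first gives $a^3\asymp\varepsilon$, and then $2ca^3=\mu\varepsilon(1+O(\varepsilon^{2/3}))$. Substitution in (14) gives the stated expansions.

*Part 2.* Identify $m\in\mathbb C$ with $\operatorname{Re}(me^{inq})\in E$. Take $T=\varepsilon/4+\operatorname{Re}(\tau e^{2iq})$ with $\tau\in\mathbb C$. The tidal problem is $f=0$ with $\tau=3\varepsilon/4$. By symmetry,
$$
f(e^{in\vartheta}m,e^{2i\vartheta}\tau)=e^{in\vartheta}f(m,\tau),\qquad f(\bar m,\bar\tau)=\overline{f(m,\tau)}.
$$
Taking $\vartheta=\pi$ shows that $f$ is odd in $m$, so $m=0$ gives the $\pi$-periodic branch. Write the linear part of $f$ as $\nu_1m+\nu_2\bar m$. Then $\nu_2(e^{2i\vartheta}\tau)=e^{2in\vartheta}\nu_2(\tau)$, so analyticity gives $\nu_2=O(|\tau|^n)$.

For real $\tau$, the two reflection classes correspond to real and to imaginary $m$. On each, $f/m$ is real and analytic in $(|m|^2,\alpha,\varepsilon)$. Its value at $m=0$ is $\nu_1+\nu_2$ or $\nu_1-\nu_2$ respectively. By (13), we can solve $f/m=0$ for $\alpha$. This gives two pitchforks whose critical values differ by $O(\varepsilon^n)$. ∎
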